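\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\An{\mathbb{A}}
\newcommand\HH{\mathcal{H}}
\newcommand\KK{\mathcal{K}}
\newcommand\GG{\mathcal{G}}
\newcommand\OO{\mathcal{O}}
\newcommand\DD{\mathcal{D}}
\newcommand\Tr{\mathcal{T}}
\newcommand\ee{\mathfrak{e}}
\newcommand\am{\mathfrak{a}}
\newcommand\nn{\mathfrak{n}}
\newcommand\sy{\mathfrak{s}}
\renewcommand\Re{\operatorname{Re}}

\title{Global uniqueness in acoustic nonlinearity parameter tomography from a single sinusoidal source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
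\maketitle

\begin{abstract}
A nonlinear acoustic medium that is driven at one frequency responds at all multiples of this frequency. We prove that these higher harmonics can carry enough information to identify the medium. For the Jordan-Moore-Gibson-Thompson equation in two or three space dimensions and any prescribed frequency, we construct one purely sinusoidal source, of arbitrarily small amplitude and supported away from the object, such that the resulting periodic pressure on a surrounding surface determines both the sound speed and the nonlinearity coefficient. Cauchy data on an arbitrarily small part of the surface suffice as well. The result is global, that is, the coefficients need not be close to each other or to a reference medium. The source consists of an explicit travelling wave in a half space and a generic small perturbation in a ball. The proof continues the pressure to complex times, where the nonlinearity creates a square root singularity that serves as a probing pulse. We also show that a compactly supported sinusoidal source and finitely many harmonics determine the coefficients to any prescribed accuracy.
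\end{abstract}

\section{Introduction}
Acoustic nonlinearity parameter tomography (ANT) images tissue through the coefficient that governs the nonlinear distortion of ultrasound waves \cite{Duck}. Under continuous wave excitation this distortion takes the form of higher harmonics. In a linear medium, one sinusoidal source yields the trace of one solution of a Helmholtz equation, a function of $d-1$ variables, whereas the coefficients depend on $d$ variables. In a nonlinear medium the same source yields an infinite sequence of such traces. This \emph{multiplication of information} is the main motivation for studying ANT in frequency domain \cite{KR,K25,K25b,Ksurvey,RK}, and it raises a basic question:
\begin{quote}
Can the harmonics generated by one sinusoidal source determine the medium?
\end{quote}

To our knowledge, this has remained open. Global uniqueness is known when infinitely many sources are available, see \cite{AUZ,AP} for the Westervelt equation and \cite{QXYZ,FQZZ} for third order models. In particular, \cite{AP} uses one sufficiently high frequency, but the whole Robin-to-Dirichlet map. The results with one, two or three sources concern linearized \cite{KR,RK} or local \cite{K23,K25,K25b} uniqueness. Closest to this paper are those of Kaltenbacher for the nonlinearity coefficient with one periodic source \cite{K25}, and for this coefficient and the sound speed with two \cite{K25b}. They perturb around a \emph{linear} medium and a reference state that contains infinitely many frequencies. At the reference point these frequencies must therefore come from the source, and not from the nonlinearity.

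As in \cite{K25,K25b}, our model is the Jordan-Moore-Gibson-Thompson (JMGT) equation \cite{Jordan}
\begin{equation}\label{JMGT}
\tau u_{ttt}+\sigma(x) u_{tt}-\Delta u-b\Delta u_t+\eta(x)(u^2)_{tt}=r_{tt}
\quad\text{in }\R\times\R^d,\quad d\in\{2,3\}.
\end{equation}
Here $u$ is the pressure, $\sigma$ the squared slowness (the inverse square of the sound speed) and $\eta$ the nonlinearity coefficient. The relaxation time $\tau>0$ and the attenuation coefficient $b>0$ are known constants. High frequencies travel at the speed $\tilde c=\sqrt{b/\tau}$. For a fixed $\omega>0$ and $T=2\pi/\omega$ we consider
\begin{equation}\label{periodic}
r(t,x)=\Re\bigl(\hat r(x)e^{\imath\omega t}\bigr),\qquad
u(t+T,x)=u(t,x),\qquad \int_0^Tu(t,x)\,dt=0 .
\end{equation}
The object is contained in an open ball $\Omega$. It is immersed in a known homogeneous fluid with coefficients $\sigma_0>\tau/b$ and $\eta_0\neq0$, so the fluid is dissipative and nonlinear. We fix an arbitrarily large number $M$ and let
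\begin{equation}\label{class}
\begin{aligned}
\KK=\Bigl\{(\sigma,\eta)\in W^{24,\infty}(\R^d;\R)^2\,:\ &(\sigma,\eta)=(\sigma_0,\eta_0)\text{ outside }\Omega,\\
&\sigma\geq\tfrac{\tau}{b}+\tfrac1M,\quad \|\sigma\|_{C^8},\,\|\eta\|_{C^8}\leq M\Bigr\}.
\end{aligned}
\end{equation}
The inverse problem is to find $(\sigma,\eta)\in\KK$ from one of the observations
\begin{equation}\label{obs}
\text{(a)}\quad u\ \text{ on }(0,T)\times\partial\Omega,
\qquad\qquad
\text{(b)}\quad (u,\partial_\nu u)\ \text{ on }(0,T)\times\Sigma,
\end{equation}
where $\Sigma$ is any nonempty relatively open subset of $\partial\Omega$.

\medskip
The goals of this work are
\begin{itemize}
\item to construct \textit{one sinusoidal source}, with fixed frequency and fixed amplitude and vanishing near $\overline\Omega$, for which \eqref{obs} determines \textit{both $\sigma$ and $\eta$, globally in $\KK$} (Theorem~\ref{thm:main});
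\item to \textit{quantify the generation of harmonics} for this source: the $m$th harmonic is asymptotic to $a^mm^{-3/2}$, for some $a\in(0,1)$, times an explicit and nowhere vanishing profile (Proposition~\ref{prop:asym}).
\end{itemize}
Thus the answer to the question above is yes. In comparison with \cite{AUZ,AP,QXYZ}, one experiment replaces a boundary map. In comparison with \cite{KR,K25,K25b,RK}, uniqueness is global, one source determines two coefficients, and every frequency other than $\omega$ is produced by the medium. The price is that we work in the whole space, with a source that has unbounded support, like an incident plane wave, and that we obtain no stability rate. For compactly supported sources we prove determination up to a prescribed error.

The difficulty is that the response to a small sinusoidal source is analytic in time, so it contains no wave front that could probe the medium. We find such a front at a complex time. For a source travelling at the speed $\tilde c$, equation \eqref{JMGT} reduces to a quadratic equation, whose solution has a square root branch point. We show that this singularity survives switching the source off and inserting the object, and that its position does not depend on the object. A fine spatial modulation of the source then acts as a diffraction grating, which deflects the high harmonics into any chosen direction. Their attenuation yields a ray transform that involves both coefficients.

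Several ingredients have classical origins. The reduction of resonant forcing to an algebraic equation goes back to Chester \cite{Chester}. Our energy estimate uses a periodic variant of Alinhac's ghost weight \cite{Alinhac}, and we pass from singularities to Fourier coefficients as in \cite{FO}. The use of nonlinear interaction to create new probing waves is due to Kurylev, Lassas and Uhlmann \cite{KLU}. Encoding many experiments in one source appears, in time domain, in \cite{HLO}.

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:multi} gives the multiharmonic formulation and solves the forward problem;
\item Section~\ref{sec:uniq} states and proves the uniqueness theorem and discusses its assumptions;
\item Section~\ref{sec:finite} treats compactly supported sources and finitely many noisy harmonics.
\end{itemize}

\subsection*{Notation}
\paragraph{Periodic functions:}
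Let $\TT=\R/2\pi\Z$ and $z=e^{\imath s}$. For $w=\sum_{m\in\Z}w_m(x)z^m$ we write $\langle w\rangle=w_0$, $\Pi w=w-w_0$ and $Jw=\sum_{m\neq0}(\imath m)^{-1}w_mz^m$. Thus $\partial_s=\imath z\partial_z$ and $\partial_sJ=\Pi$. On each circle $|z|=\text{const}$, $J$ is the convolution with a bounded function. The operators $\partial_1$, $\partial^\alpha$, $\nabla$, $\Delta$ act on $x=(x_1,x')$.
\paragraph{Function spaces:}
For a weight $\varphi(x)>0$, the spaces $H^k_\varphi$ and $W^{k,\infty}_\varphi$ are normed by the $L^2$ and $L^\infty$ norms of $\varphi\,\partial^\alpha w$, $|\alpha|\leq k$, and $L^2_\varphi=H^0_\varphi$. The letters $c$, $C$ denote positive constants that may change from line to line.

\section{Multiharmonic formulation}\label{sec:multi}
The linear part of \eqref{JMGT} equals $\tau(\partial_t+\frac1b)(\partial_t^2-\tilde c^2\Delta)u+(\sigma-\frac\tau b)u_{tt}$. We take $\omega t$, $\omega x/\tilde c$, $2\eta_0u/(\tau\omega)$, $2\eta_0r/(\tau\omega)^2$ and $\eta/\eta_0$ as the new $t$, $x$, $u$, $r$ and $\eta$. This gives
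\begin{equation}\label{scaled}
(\partial_t+\kappa)(\partial_t^2-\Delta)u+\partial_t^2\bigl(\gamma u+\tfrac12\eta u^2-r\bigr)=0,
\qquad \kappa=\frac1{b\omega},\quad\gamma=\frac{\sigma-\tau/b}{\tau\omega},
\end{equation}
with period $2\pi$. From now on we write the elements of $\KK$ as $(\gamma,\eta)$. They satisfy $\gamma\geq\underline\gamma$ for a fixed $\underline\gamma>0$, and $(\gamma,\eta)=(\gamma_0,1)$ outside $\Omega$.

We use $x$ and the retarded time $s=t-x_1$ as coordinates. The wave operator becomes $2\partial_1\partial_s-\Delta$, and applying $J^2$ to \eqref{scaled} yields the equivalent equation
\begin{equation}\label{model}
Pu+\Pi\bigl(\gamma u+\tfrac12\eta u^2\bigr)=r,\qquad\langle u\rangle=0,
\end{equation}
where
\[
P=(1+\kappa J)(2\partial_1-J\Delta)=2\partial_1+J\DD,\qquad \DD=2\kappa\partial_1-(1+\kappa J)\Delta .
\]
For $u=\sum_{m\neq0}u_mz^m$, this is the multiharmonic system
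\[
(P_m+\gamma)u_m+\tfrac12\eta\sum_{l\in\Z}u_lu_{m-l}=r_m,\qquad
P_m=\Bigl(1+\frac{\kappa}{\imath m}\Bigr)\Bigl(2\partial_1-\frac{\Delta}{\imath m}\Bigr),\qquad m\neq0 .
\]
Here $r_1=\overline{r_{-1}}$ is a constant multiple of $\hat re^{\imath x_1}$, and $r_m=0$ for $|m|\geq2$.

\begin{lemma}\label{lem:helm}
There are $\lambda_0\in(0,\frac12]$ and $C_0>0$, uniform over $\KK$, with the following property. If $|\nabla\log\varphi|\leq\lambda_0$, $m\neq0$ and $F\in L^2_\varphi$, then $(P_m+\gamma)w=F$ has a unique solution $w\in L^2_\varphi$. It belongs to $H^2_\varphi$, and $\|w\|_{L^2_\varphi}\leq C_0\|F\|_{L^2_\varphi}$. This estimate also holds for $H^2_\varphi$ solutions in $\R^d\setminus\overline\Omega$ that vanish on $\partial\Omega$.
\end{lemma}
\begin{proof}
We have $P_m=\frac{\kappa+\imath m}{m^2}\,e^{\imath mx_1}(\Delta+m^2)e^{-\imath mx_1}$. So we need to solve a variational problem with a right hand side of norm at most $|m|\,\|F\|$ and with the form
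\[
\mathfrak b(w,w)=\|\nabla w\|_{L^2}^2-m^2\|w\|_{L^2}^2-\frac{m^2}{\kappa+\imath m}\int\gamma|w|^2\,dx .
\]
Taking first the imaginary and then the real part gives
$|\mathfrak b(w,w)|\geq c\,(|m|\,\|w\|_{L^2}^2+|m|^{-1}\|\nabla w\|_{L^2}^2)$.
Conjugation with $\varphi$ changes the form by at most $C\lambda_0(\|w\|_{L^2}^2+\|w\|_{L^2}\|\nabla w\|_{L^2})$, which is absorbed for small $\lambda_0$. The claims follow from the Lax-Milgram lemma and local elliptic regularity.
\end{proof}

The proof also applies for $d=1$ and $\gamma=\gamma_0$, and we choose $\lambda_0$, $C_0$ to cover this case. Set $\epsilon_0=1/(2C_0)$. By Parseval's identity, every $w\in L^2(\TT;L^2_\varphi)$ with $\langle w\rangle=0$ satisfies
\begin{equation}\label{realest}
\|w\|_{L^2(\TT;L^2_\varphi)}\leq2C_0\,\|Pw+\Pi(qw)\|_{L^2(\TT;L^2_\varphi)}
\qquad\text{if }\|q-\gamma\|_{L^\infty}\leq\epsilon_0 .
\end{equation}
The same holds in $\R^d\setminus\overline\Omega$ under the Dirichlet condition. We obtain a whole space counterpart of the well-posedness result in \cite{K24}.

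\begin{proposition}\label{prop:forward}
There is $\epsilon_1>0$ such that for all media in $\KK$ and $\|\hat r\|_{W^{2,\infty}}\leq\epsilon_1$, equation \eqref{model} has exactly one bounded solution with $\|\eta u\|_{L^\infty}\leq\epsilon_0$. It is real valued, and its harmonics are uniformly bounded in $H^2_{loc}$.
\end{proposition}
\begin{proof}
Let $\varphi_y(x)=e^{-\lambda_0|x-y|}$. By Lemma~\ref{lem:helm} and differentiation of the equation, $(P_m+\gamma)^{-1}$ is bounded on $H^2_{\varphi_y}$, uniformly in $m$ and $y$. The norm $\sup_y\|\cdot\|_{H^2_{\varphi_y}}$ is equivalent to $\sup_y\|\cdot\|_{H^2(B_1(y))}$. Hence $\sum_m\sup_y\|u_m\|_{H^2_{\varphi_y}}$ is the norm of an algebra that embeds in $L^\infty$. The map $u\mapsto(P+\gamma)^{-1}(r-\frac12\Pi(\eta u^2))$ is a contraction on a small ball in this algebra. Uniqueness follows from \eqref{realest} with $\varphi=\varphi_0$ and $q=\gamma+\frac12\eta(u+\tilde u)$. Since $\overline u$ is a solution as well, $u$ is real.
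\end{proof}
The observations \eqref{obs} always refer to this solution.

\section{Uniqueness}\label{sec:uniq}
\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $\omega>0$ and $\epsilon\in(0,\epsilon_1/2]$, and let $\OO$ be an open ball with $\overline\OO\cap\overline\Omega=\emptyset$. There exist
\begin{itemize}
\item a smooth function $\hat r^{pl}(x_1)$ that is a constant multiple of $e^{-\imath\omega x_1/\tilde c}$ for sufficiently negative $x_1$ and vanishes in an open half space containing $\overline\Omega\cup\overline\OO$,
\item an open neighborhood $\GG$ of $0$ in $H^8_0(\OO;\mathbb C)$ and a dense $G_\delta$ subset $\GG_*\subseteq\GG$,
\end{itemize}
such that for every $g\in\GG_*$ the source $\hat r=\hat r^{pl}+g$ satisfies $\|\hat r\|_{W^{2,\infty}}\leq\epsilon$ and has the following property. If the solutions of \eqref{JMGT}, \eqref{periodic} for two media $(\sigma^1,\eta^1),(\sigma^2,\eta^2)\in\KK$ give the same observation \eqref{obs}(a), or the same observation \eqref{obs}(b), then
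\[
\sigma^1=\sigma^2\quad\text{and}\quad\eta^1=\eta^2 .
\]
\end{theorem}

Section~\ref{sec:lin} provides linear estimates at complex times. In Section~\ref{sec:gen} we construct $\hat r^{pl}$ and find the asymptotics of the harmonics. Section~\ref{sec:inj} completes the proof. Three parameters are fixed along the way, in this order: a small amplitude $a\in(0,\frac12]$, a small rate $\lambda\in(0,\lambda_0]$, and a large distance $R$.

\subsection{Continuous invertibility of the linearized model at complex times}\label{sec:lin}
In this subsection $d\in\{1,2,3\}$. Let
\[
\An=\{1<|z|<1/a\},\qquad\Gamma_0=\{|z|=1\},\qquad\Gamma_1=\{|z|=1/a\},\qquad\Gamma=\Gamma_0\cup\Gamma_1 .
\]
Both circles are parametrized by $s=\arg z$ and carry the measure $ds$. Real times correspond to $\Gamma_0$, and the singularity will lie at $z=1/a$. We define
\[
\rho(z)=|1-az|^{1/2},\qquad\mu=\lambda+\rho,\qquad
\varphi(x)=e^{\max\{1-\lambda x_1,0\}},\qquad\ee=-\frac{\partial_1\varphi}{\varphi}=\lambda1_{\{x_1<1/\lambda\}} .
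\]
Then $\lambda\leq\mu\leq2$ and $\varphi\geq1$. Since $\mu^{-1}\leq\rho^{-1}\in L^{3/2}(\Gamma)$ and $H^{1/3}(\TT)\subseteq L^6(\TT)$, H\"older's inequality and duality give, on each circle and uniformly in $\lambda$,
\begin{equation}\label{muest}
\|\mu^{-1/2}f\|_{L^2}\leq C\min\{\|f\|_{L^\infty},\|f\|_{H^{1/3}}\},\qquad
\|f\|_{L^1}+\|f\|_{H^{-1/3}}\leq C\|\mu^{1/2}f\|_{L^2}.
\end{equation}
These bounds hold for Hilbert space valued $f$ as well.

Let $\HH$ be the Hardy space of Laurent series $w=\sum_mw_mz^m$ with $\sum_m(1+a^{-2m})\|w_m\|^2_{L^2_\varphi}<\infty$, and let $\HH_0=\{w\in\HH:\langle w\rangle=0\}$. Elements of $\HH$ are holomorphic in $\An$ and have boundary values in $L^2(\Gamma;L^2_\varphi)$. Uniform bounds on $\Gamma$ extend to $\An$ by the maximum principle. We set
\[
\|w\|_{\pm,k}=\|\mu^{\pm1/2}w\|_{L^2(\Gamma;H^k_\varphi)},\qquad
|w|_k=\|w\|_{L^\infty(\Gamma;H^k_\varphi)},
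\]
and for $k\geq2$ we let $X^k\subseteq\HH$ be the Banach space with norm $\|w\|_{L^2(\Gamma;H^k_\varphi)}+|w|_{k-2}$. For $k\geq8$ we have $X^k\subseteq L^\infty(\Gamma;W^{k-4,\infty}_\varphi)$, so that $X^k$ is an algebra by Leibniz' rule.

The linearization of \eqref{model} at $u$ is
\[
L_qw=Pw+\Pi(qw),\qquad q=\gamma+\eta u .
\]
Fix $c_0\in(0,\underline\gamma/2]$. We call a bounded function $q$ on $\An\times\R^d$ \emph{admissible} if it is holomorphic in $z$ and its boundary values satisfy
\begin{equation}\label{adm}
|q-\gamma|\leq\epsilon_0\ \text{ on }\Gamma_0\times\R^d,\qquad
\Re q+\ee\geq c_0\mu\ \text{ on }\Gamma\times\R^d .
\end{equation}
No smallness is required on $\Gamma_1$. The damping $\Re q$ may vanish at $z=1/a$ in the region where the weight $\varphi$ decreases.

\begin{proposition}\label{prop:lin}
There is $\lambda_1=\lambda_1(c_0)\in(0,\min\{\lambda_0,c_0\}]$ such that for $\lambda\leq\lambda_1$, admissible $q$ and $F\in\HH_0$, the equation $L_qw=F$ has a unique solution $w\in\HH_0$. If $|q|\leq\Lambda$ and $|\partial^\alpha q|\leq\Lambda\lambda$ for $1\leq|\alpha|\leq k$, then
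\begin{align}
\|w\|_{+,k}&\leq C\|F\|_{-,k},\label{lin1}\\
\lambda|w|_{k-2}&\leq C\bigl(\|F\|_{-,k}+|F|_{k-2}\bigr)\qquad(k\geq2).\label{lin2}
\end{align}
For $d=1$, the right hand side of \eqref{lin2} also bounds $\lambda^{1/2}\|w\|_{L^\infty(\Gamma;W^{k-2,\infty})}$. The constant $C$ depends on $a$, $c_0$, $\Lambda$ and $k$, but not on $\lambda$.
\end{proposition}
\begin{proof}
\emph{A priori estimate for $k=0$.} Let $w,F\in\HH_0$ with $L_qw=F$. On $\Gamma_0$ the estimate is \eqref{realest}. The partial sums of the Laurent series of $w$ converge in the graph norm of $P$. We may therefore assume that $w$ is a Laurent polynomial with coefficients in $H^2_\varphi$.

On $\Gamma_1$ let $W=Jw$ and $K=\kappa(\kappa+\partial_s)^{-1}$. The operator $1-K$ annihilates functions that do not depend on $s$, and it inverts $1+\kappa J$ on functions of mean zero. Hence
\[
2\partial_1w-\Delta W+qw=F+K(qw-F).
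\]
For $\beta\in(0,\frac12]$ put
\[
h_1=1-\beta\sin s,\qquad h_2=\tfrac\beta2(1-\cos s)=\tfrac\beta4\rho^4,\qquad\mathcal M=h_1w+h_2W .
\]
We multiply the equation by $\varphi^2\overline{\mathcal M}$, integrate over $\TT\times\R^d$ and take real parts. Integrating by parts and using $w=\partial_sW$ and $h_2-\frac12h_1'=\frac\beta2$, we obtain
\begin{align*}
&\int\varphi^2\Bigl[h_1(\Re q+2\ee)|w|^2+\tfrac\beta2|\nabla W|^2\Bigr]\\
&\quad=\Re\int\varphi^2\Bigl[2\,\overline{\partial_1W}\bigl((\ee h_1+h_2)w+\ee h_2W\bigr)-h_2(q+4\ee)w\overline W
+F\overline{\mathcal M}+(qw-F)\overline{K^*\mathcal M}\Bigr].
\end{align*}
By Young's inequality, the first term in the right hand bracket is at most
\[
\tfrac\beta2|\nabla W|^2+C_1(\lambda^2/\beta+\beta\rho)|w|^2+C_1|W|^2
\]
with an absolute constant $C_1$. On the left, $h_1(\Re q+2\ee)\geq c_0\mu/2$. We fix $\beta$ with $C_1\beta\leq c_0/4$ and require $\lambda_1\leq\beta^2$. Then the terms with $|\nabla W|^2$ and $|w|^2$ are absorbed.

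Let $E$, $E'$, $\Phi$ be the norms of $\mu^{1/2}w$ in $L^2(\Gamma_1;L^2_\varphi)$, of $w$ in $H^{-2/3}(\Gamma_1;L^2_\varphi)$ and of $\mu^{-1/2}F$ in $L^2(\Gamma_1;L^2_\varphi)$. The operators $J$ and $K^*$ have order $-1$. By \eqref{muest}, the $L^2(\Gamma_1;L^2_\varphi)$ norms of $\mu^{-1/2}W$ and $\mu^{-1/2}K^*\mathcal M$ are thus at most $CE'$, and $E'\leq CE$. It follows that $E\leq C(\Phi+E')$. Splitting $w$ into the harmonics with $|m|>n$ and $|m|\leq n$, we also have
\[
E'\leq Cn^{-1/3}E+a^{-n}\|w\|_{L^2(\Gamma_0;L^2_\varphi)} .
\]
For a large fixed $n$, this and \eqref{realest} prove \eqref{lin1} for $k=0$.

\emph{Existence and derivatives.} The coefficients $\gamma+\vartheta(q-\gamma)$, $0\leq\vartheta\leq1$, are admissible, and $L_\gamma$ is invertible by Lemma~\ref{lem:helm}. Existence follows by the method of continuity. Next, $L_q\partial^\alpha w=\partial^\alpha F-\Pi[\partial^\alpha,q]w$, and the derivatives of $q$ are bounded by $\Lambda\mu$. Induction on $|\alpha|$, justified by difference quotients, gives \eqref{lin1}.

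\emph{Estimates uniform in $z$.} For fixed $z$ let $\Tr=2\partial_1+q(z,\cdot)$. For $f\in H^1_\varphi$ and $\xi\in\R$,
\[
\Re\int_{x_1<\xi}\varphi^2\,\overline f\,\Tr f\,dx=\int_{x_1=\xi}\varphi^2|f|^2\,dx'+\int_{x_1<\xi}\varphi^2(\Re q+2\ee)|f|^2\,dx .
\]
Therefore
\begin{equation}\label{transp}
c_0\mu\|f\|_{L^2_\varphi}\leq\|\Tr f\|_{L^2_\varphi},\qquad\text{and for }d=1\text{ also}\quad
(c_0\mu)^{1/2}\|f\|_{L^\infty}\leq\|\Tr f\|_{L^2_\varphi}.
\end{equation}
The equation $L_qw=F$ reads $\Tr w=F+\langle qw\rangle-J\DD w$. By \eqref{muest}, the $|\cdot|_{k-2}$ norm of the last two terms is at most $C\|w\|_{L^1(\Gamma;H^k_\varphi)}\leq C\|w\|_{+,k}$. We apply \eqref{transp} to $\partial^\alpha w$, $|\alpha|\leq k-2$, and use $|[\partial^\alpha,q]w|_0\leq C\lambda|w|_{|\alpha|-1}$. The remaining claims follow by induction on $|\alpha|$.
\end{proof}

Once $\lambda$ is fixed, $\Lambda$ may depend on it. So $L_q^{-1}$ is bounded on $X^k\cap\HH_0$ whenever $q$ is admissible and has bounded $x$-derivatives up to order $k$.

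\begin{lemma}\label{lem:reg}
Let $w\in X^8\cap\HH_0$ solve $Pw+\Pi(q^0w+\frac12\eta w^2)=F$, and let $q=q^0+\eta w$ be admissible. If $k\geq8$, $F\in X^k$, and $q^0$, $\eta$ have bounded $x$-derivatives up to order $k$, then $w\in X^k$. Its norm is bounded in terms of these data and $\|w\|_{X^8}$.
\end{lemma}
\begin{proof}
Suppose that $w\in X^j$, $8\leq j<k$, and let $|\alpha|=j-1$. Then $L_q\partial^\alpha w-\partial^\alpha F$ is a sum of terms that are linear or quadratic in derivatives of $w$ of order at most $j-2$. After up to two further differentiations, one factor in each quadratic term has order at most $\lfloor(j+1)/2\rfloor\leq j-4$ and is thus bounded. Hence $L_q\partial^\alpha w\in X^2$. Proposition~\ref{prop:lin} gives $\partial^\alpha w\in X^2$, that is, $w\in X^{j+1}$.
\end{proof}

\subsection{Generation of higher harmonics}\label{sec:gen}
For $0\leq\am\leq a$ define, with principal square roots,
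\[
p_\am(z)=c_\am\sqrt{1-\am z}\,\sqrt{1-\am/z},\qquad
c_\am=\gamma_0\big/\langle|1-\am e^{\imath s}|\rangle .
\]
The constant $c_\am$ depends smoothly on $\am$, and $\langle p_\am\rangle=\gamma_0$. In the homogeneous fluid, $p_\am-\gamma_0$ is an exact solution of \eqref{model} with the sinusoidal source
\[
\tfrac12\Pi p_\am^2=-\tfrac12c_\am^2\,\am\,(z+z^{-1}) .
\]
We write $v=p_a-\gamma_0$. This solution has a branch point at $z=1/a$.

On $\overline\An$ we have $\Re p_\am^2\geq c_\am^2(1-\am|z|)(1-\am/|z|)\geq0$ and $|1-\am z|\geq\frac12|1-az|$. So there is $c_1>0$, depending only on $\gamma_0$, with
\begin{equation}\label{pest}
\Re p_\am^2\geq c_1^2(1-\am/a),\qquad|\arg p_\am|\leq\pi/4,\qquad\Re p_\am\geq c_1\rho\qquad\text{on }\overline\An .
\end{equation}
Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. The plane part of our source is
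\begin{equation}\label{rpl}
r^{pl}=-c_{\am(x_1)}^2\,\am(x_1)\cos(t-x_1),\qquad
\am(x_1)=a\bigl(1-\lambda^2\psi(x_1)-(1-\lambda^2)\psi(\lambda^4x_1)\bigr).
\end{equation}
It vanishes for $x_1\geq\lambda^{-4}$. We fix $a$ so small that $\|\hat r^{pl}\|_{W^{2,\infty}}\leq\epsilon/2$ for all $\lambda$, and $|p_\am-\gamma_0|\leq\epsilon_0/4$ on $\Gamma_0$ for all $\am\leq a$.

\subsubsection*{Step 1: Switch off the source.}
\begin{proposition}\label{prop:1d}
There is $c_0\in(0,\underline\gamma/8]$ such that, for all sufficiently small $\lambda$, equation \eqref{model} with $(\gamma,\eta)=(\gamma_0,1)$ and $r=r^{pl}$ has a bounded solution $V(z,x_1)$, holomorphic in $\An$, with the following properties.
\begin{enumerate}
\item[(i)] $V-v\in L^\infty(\Gamma;W^{k,\infty}_\varphi)$ for every $k$.
\item[(ii)] $|V|\leq\epsilon_0/2$ on $\Gamma_0$, and $\Re(\gamma_0+V)+\ee\geq2c_0\mu$ on $\Gamma$.
\item[(iii)] $V$ and all its $x_1$-derivatives tend to $0$ as $x_1\to\infty$, uniformly in $z$.
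\end{enumerate}
\end{proposition}
\begin{proof}
We work in dimension one and write $x=x_1$, $p=p_{\am(x)}$ and $G=p^2$. Constants are independent of $\lambda$. The Laurent polynomial $G$ satisfies
\begin{equation}\label{Gest}
|\partial_x^jG|\leq C_j\bigl(\lambda^21_{[0,1]}(x)+\lambda^41_{[0,\lambda^{-4}]}(x)\bigr),
\quad\text{hence}\quad|\partial_x^jG|_0\leq C_j\lambda^2,\qquad j\geq1 .
\end{equation}

\emph{A Riccati equation.} For $z\in\overline\An$ let $Y$ solve
\[
4Y'+Y^2=G,\qquad Y=p_a\ \text{ for }x\leq0 .
\]
We have $4\Re Y'\geq\Re G-(\Re Y)^2$. By \eqref{pest}, $\Re G\geq0$, and $\Re G\geq c_1^2\lambda^2$ for $x\geq1$. Comparison gives
\[
\Re Y\geq0,\qquad\Re Y\geq c_1\lambda\tanh\bigl(c_1\lambda(x-1)/4\bigr)\ \text{ for }x\geq1 .
\]
In particular $\Re Y+\ee\geq c\lambda$. Moreover $2(|Y|^2)'\leq|G||Y|$, so $Y$ exists for all $x$. It is holomorphic in $\An$ and continuous on $\overline\An$.

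The derivative $Z=Y'$ vanishes for $x\leq0$ and solves
\begin{equation}\label{Zeq}
2Z'+YZ=\tfrac12G' .
\end{equation}
Since $\int_\xi^x\Re Y\geq c\lambda(x-\xi)-1$ for $0\leq\xi\leq x$, Duhamel's formula and \eqref{Gest} give $|Z|\leq C\lambda^2$. They also show that $Z$ decays exponentially as $x\to\infty$. The angle between $Y$ and $p$ is at most $3\pi/4$, so $|Y+p|\geq c(|Y|+|p|)$. From
\begin{equation}\label{Yp}
(Y-p)(Y+p)=-4Z
\end{equation}
we conclude that $|Y-p|\leq C\lambda$. Thus $Y$ is bounded and $\Re Y\geq c_1\rho-C\lambda$. A convex combination of the two lower bounds yields
\[
\Re Y+\ee\geq3c_0\mu
\]
with some $c_0\in(0,\underline\gamma/8]$ that does not depend on $\lambda$. This fixes $c_0$. We apply \eqref{transp} to \eqref{Zeq} and then use \eqref{Zeq} to express higher derivatives. The result is
\begin{equation}\label{Zest}
|\partial_x^jZ|\leq C_j\lambda^2,\qquad\|Z(z,\cdot)\|_{H^j_\varphi}\leq C_j\lambda^2/\mu(z),\qquad j\geq0 .
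\end{equation}

\emph{The approximate solution.} Let $\nn=\langle Y\rangle-\gamma_0$, $V^0=\Pi Y$ and $q^0=\gamma_0+V^0=Y-\nn$. By \eqref{Yp}, $\nn$ is the mean of $-4Z/(Y+p)$ over $\Gamma_0$, where $|Y+p|\geq c$. Hence $\|\nn\|_{H^j_\varphi}\leq C_j\lambda^2$. For small $\lambda$, the coefficient $q^0$ thus satisfies the assumptions of Proposition~\ref{prop:lin} with $\Lambda$ independent of $\lambda$. The residual of $V^0$ is
\[
F^0=PV^0+\tfrac12\Pi\bigl((q^0)^2-G\bigr)=J\bigl(2\kappa Z-(1+\kappa J)Z'\bigr)-\nn V^0 .
\]
Since $J$ maps $L^1$ to $L^\infty$ and $\mu^{-1}$ is bounded in $L^1(\Gamma)$, \eqref{Zest} implies $|F^0|_j\leq C_j\lambda^2$ for all $j$.

\emph{The correction.} We look for $V=V^0+w$ with $w=-L_{q^0}^{-1}(F^0+\frac12\Pi w^2)$, and we use the norm
\[
[w]=\|w\|_{+,8}+\lambda|w|_6+\lambda^{1/2}\|w\|_{L^\infty(\Gamma;W^{6,\infty})}
\]
on $X^8\cap\HH_0$. Proposition~\ref{prop:lin}, Leibniz' rule and $\mu\geq\lambda$ give
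\[
[L_{q^0}^{-1}F]\leq C\bigl(\|F\|_{-,8}+|F|_6\bigr),\qquad
\|w\tilde w\|_{-,8}+|w\tilde w|_6\leq C\lambda^{-3/2}[w][\tilde w].
\]
By \eqref{muest}, $\Pi$ is bounded in these norms and $\|F^0\|_{-,8}\leq C|F^0|_8\leq C\lambda^2$. For small $\lambda$ we therefore have a contraction on a ball $[w]\leq C\lambda^2$. Its fixed point satisfies $\|w\|_{L^\infty}\leq C\lambda^{3/2}$, which gives (ii). By Lemma~\ref{lem:reg}, $w\in X^k$ for all $k$. Since $V^0=v$ for $x\leq0$, this gives (i).

For $x\geq\lambda^{-4}$ we have $p=\gamma_0$, so $V^0$ and its derivatives decay exponentially by \eqref{Yp} and \eqref{Zeq}. Hence $V\in L^2(\Gamma;H^k(0,\infty))$ for all $k$. For $x\geq\lambda^{-4}$ the equation reads
\[
2V'+(\gamma_0+\tfrac12V)V=\tfrac12\langle V^2\rangle-J\DD V .
\]
Its right hand side tends to zero uniformly in $z$, and $\Re(\gamma_0+\frac12V)\geq\gamma_0/2$ by (ii). Thus $V\to0$ uniformly. Interpolation with (i) gives (iii).
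\end{proof}
From now on $\lambda\leq\lambda_1(c_0)$ is fixed, and constants may depend on it.

\subsubsection*{Step 2: Insert the object.}
We choose the origin such that $\overline\Omega\cup\overline\OO\subseteq\{x_1>R\}$, where $R>\lambda^{-4}$. This amounts to translating the plane source. We consider the sinusoidal sources
\begin{equation}\label{source}
r=r^{pl}+gz+\overline gz^{-1},\qquad g\in H^8_0(\OO;\mathbb C).
\end{equation}
This $g$ differs from the one in Theorem~\ref{thm:main} by scaling and a factor $e^{\imath x_1}$. That is an isomorphism of the spaces $H^8_0$, so we keep the notation.

\begin{proposition}\label{prop:3d}
If $R$ is sufficiently large and $\GG$ is a sufficiently small open ball around $0$ in $H^8_0(\OO;\mathbb C)$, then for all $(\gamma,\eta)\in\KK$ and $g\in\GG$ the solution from Proposition~\ref{prop:forward} is the restriction to $\Gamma_0$ of
\[
u=V+w,\qquad w\in X^8\cap\HH_0 .
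\]
The coefficient $q=\gamma+\eta u$ is admissible, and the map $(\gamma,\eta,g)\mapsto w$ is bounded and Lipschitz continuous from $C^8\times C^8\times H^8$ to $X^8$.
\end{proposition}
\begin{proof}
With $q^V=\gamma+\eta V$, the equation for $w$ is
\begin{equation}\label{weq}
L_{q^V}w+\tfrac12\Pi(\eta w^2)=gz+\overline gz^{-1}-\Pi\bigl((\gamma-\gamma_0)V+\tfrac12(\eta-1)V^2\bigr).
\end{equation}
For large $R$, $q^V$ satisfies \eqref{adm} with $\epsilon_0/2$ and $2c_0$ in place of $\epsilon_0$ and $c_0$. Outside $\Omega$ this is Proposition~\ref{prop:1d}(ii). In $\Omega$ it follows from (iii) and $2c_0\mu\leq\underline\gamma/2$. Hence $L_{q^V}^{-1}$ is bounded on $X^8\cap\HH_0$, uniformly in $R$ and over $\KK$. By (iii), the right hand side of \eqref{weq} is uniformly small in the algebra $X^8$ if $R$ is large and $\GG$ is small. The contraction principle gives a small solution $w$ with Lipschitz dependence on the parameters. If $|\eta w|\leq\min\{\epsilon_0/2,c_0\lambda\}$, then $q$ is admissible. In particular $|\eta u|\leq\epsilon_0$ on $\Gamma_0$. We may also assume that $\|\hat r\|_{W^{2,\infty}}\leq\epsilon$ for $g\in\GG$. The uniqueness part of Proposition~\ref{prop:forward} now identifies $u$ on $\Gamma_0$.
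\end{proof}

\subsubsection*{Step 3: Read off the high harmonics from the singularity.}
\begin{proposition}\label{prop:asym}
The solution $u$ from Proposition~\ref{prop:3d} is continuous on $\overline\An\times\R^d$. If $k\geq8$, $w\in X^k$, $\gamma,\eta\in W^{k,\infty}$ and $g\in H^k_0(\OO)$, then for all $m\geq1$
\begin{equation}\label{asym}
\bigl\|m^{3/2}a^{-m}u_m-A\bigr\|_{W^{k-8,\infty}(\R^d)}\leq C\,\frac{\log(m+1)}{\sqrt m},
\end{equation}
where $C$ depends only on bounds for these norms, and
\begin{equation}\label{Adef}
A(x)=-\frac{c_a\sqrt{1-a^2}}{2\sqrt\pi}\,\exp\Bigl(-\frac12\int_{-\infty}^{x_1}q(1/a,\xi,x')\,d\xi\Bigr)\neq0 .
\end{equation}
\end{proposition}
\begin{proof}
We work in the open annulus and write $D=\imath z\partial_z$. The functions
\[
U=u-v,\qquad q-p_a=\gamma-\gamma_0+(\eta-1)v+\eta U
\]
are bounded and holomorphic with values in $W^{k-4,\infty}_\varphi$. By the minimum principle, $\Re q+\ee\geq c_0\lambda$ in $\An$. Hence $\Tr=2\partial_1+q$ is injective on $W^{1,\infty}_\varphi$, and
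\[
\Tr^{-1}f(x)=\frac12\int_{-\infty}^{x_1}\exp\Bigl(-\frac12\int_\xi^{x_1}q(z,\xi',x')\,d\xi'\Bigr)f(\xi,x')\,d\xi
\]
is bounded on $W^{j,\infty}_\varphi$ for $j\leq k-4$, uniformly in $z$. Let $r^0=\frac12\Pi p_a^2$. Applying $D$ to the equations for $u$ and $v$ gives $\Tr Du=Dr-\DD U$ and $p_aDv=Dr^0$. We solve the resulting equation for $DU$ and obtain
\[
Du=B\,Dv+S,\qquad B=1-\Tr^{-1}(q-p_a),\qquad S=\Tr^{-1}\bigl(D(r-r^0)-\DD U\bigr).
\]
Here $B-1$ and $S$ are bounded in $W^{k-6,\infty}_\varphi$. Since $Dv=O(\rho^{-1})$, it follows that $DU=O(\rho^{-1})$ in this space. Differentiating once more,
\begin{align*}
\Tr DB&=-D(q-p_a)-(B-1)Dq,\\
\Tr DS&=D^2(r-r^0)-(2\kappa\partial_1-\Delta)DU+\kappa\Delta U-S\,Dq .
\end{align*}
Thus $DB$ and $DS$ are $O(\rho^{-1})$ in $W^{k-8,\infty}_\varphi$. As $\rho^{-1}=|1-az|^{-1/2}$, the functions $U$ and $B$ extend continuously to $\overline\An$, and $B-B_*=O(\rho)$ with $B_*=B(1/a,\cdot)$. Since $p_a(1/a)=0$, the formula for $\Tr^{-1}$ shows that $B_*$ is the exponential in \eqref{Adef}. The integral there converges because $\varphi\,q(1/a,\cdot)$ is bounded.

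With $D^2v=O(\rho^{-3})$ we arrive at
\[
D^2(u-B_*v)=DB\,Dv+(B-B_*)D^2v+DS=O(|1-az|^{-1})\quad\text{in }W^{k-8,\infty}.
\]
The same bound holds for $D^2\bigl(v-c_a\sqrt{1-a^2}\sqrt{1-az}\bigr)$. By Cauchy's formula on the circle $a|z|=1-\frac1{m+2}$, the $m$th Laurent coefficient of $u-B_*c_a\sqrt{1-a^2}\sqrt{1-az}$ is therefore $O(a^mm^{-2}\log(m+1))$. The $m$th coefficient of $\sqrt{1-az}$ is $-\frac1{2\sqrt\pi}a^mm^{-3/2}(1+O(1/m))$, and \eqref{asym} follows.
\end{proof}

\subsection{Injectivity of the nonlinear forward operator}\label{sec:inj}
We mark quantities that belong to two media in $\KK$ by superscripts $1$ and $2$. We call the media \emph{$g$-equivalent} if their solutions for the source \eqref{source} coincide on $\overline\An\times(\R^d\setminus\Omega)$. By Proposition~\ref{prop:3d}, this relation is preserved under limits in $C^8\times C^8\times H^8$.

\subsubsection*{Step 1: Extend the observations to the exterior.}
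\begin{lemma}\label{lem:ext}
If two media give the same observation \eqref{obs}(a) or \eqref{obs}(b) for some $g\in\GG$, then they are $g$-equivalent.
\end{lemma}
\begin{proof}
The difference $f=u^1-u^2\in X^8$ solves $L_{\tilde q}f=0$ outside $\Omega$, with $\tilde q=\gamma_0+\frac12(u^1+u^2)$. In case (a), the exterior version of \eqref{realest} shows that all harmonics of $f$ vanish outside $\Omega$.

In case (b), all harmonics of $f$ have zero Cauchy data on $\Sigma$. Take a small ball $B'$ centered on $\Sigma$ with $B'\cap\partial\Omega\subseteq\Sigma$, and replace $f$ by zero in $B'\cap\Omega$. This gives an $H^2_{loc}$ solution on the connected open set $\Omega'=B'\cup(\R^d\setminus\overline\Omega)$. We return to the original time variable $t=t_1+\imath t_2$, where $t_1\in\TT$ and $\log a<t_2<0$. Since $f$ is holomorphic in $t$, \eqref{scaled} gives
\[
\mathcal Ef:=(\Delta+\partial_{t_1}^2+2\partial_{t_2}^2)f=(\Delta-\partial_t^2)f=\partial_t(\partial_t+\kappa)^{-1}\partial_t(\tilde qf).
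\]
Hence $\|\mathcal Ef\|_{L^2(\TT)}\leq C\|f\|_{H^1(\TT)}$, locally uniformly in $(t_2,x)$.

The operator $\mathcal E$ is elliptic, and we use the classical Carleman estimate, see \cite[Section 3]{LL}. If $\phi_0$ is smooth and has no critical point on a compact set, and $\phi=e^{\Lambda_0\phi_0}$ with large $\Lambda_0$, then
\[
\Lambda^3\|e^{\Lambda\phi}h\|_{L^2}^2+\Lambda\|e^{\Lambda\phi}\nabla_{t_1,t_2,x}h\|_{L^2}^2\leq C\|e^{\Lambda\phi}\mathcal Eh\|_{L^2}^2
\]
for large $\Lambda$ and all $h\in H^2$ supported in that set. By a partition of unity this holds with $t_1\in\TT$. We take weights and cutoff functions that depend only on $(t_2,x)$. Then the usual proof of unique continuation across spheres in $(t_2,x)$ needs the differential inequality only in the integrated form above. As $f$ vanishes for $x\in B'\cap\Omega$, it vanishes for all $x\in\Omega'$.
\end{proof}

\subsubsection*{Step 2: Deflect the high harmonics through the object.}
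For $g$-equivalent media, $Q=q^1-q^2$ is continuous and vanishes for $x\notin\Omega$. We define its ray transform
\[
I(z,y,\theta)=\int_0^\infty Q\bigl(ze^{\imath(1-\theta_1)\ell},y+\ell\theta\bigr)\,d\ell,
\qquad z\in\overline\An,\quad y\in\OO,\quad\theta\in S^{d-1}.
\]
It is continuous in its arguments, in $g$ and in the media. For $n\in\N$ let $\KK_n$ be the set of media in $\KK$ whose $W^{24,\infty}$ norm is at most $n$. This set is compact in $C^8\times C^8$. Let $e_1=(1,0,\ldots,0)$.

\begin{proposition}\label{prop:bragg}
Let $g\in\GG\cap C_c^\infty(\OO)$, $y\in\OO$, $\theta\in S^{d-1}\setminus\{e_1\}$ and $n\in\N$. There is a sequence $g_N\to g$ in $H^8_0(\OO)$ with the following property. If a pair of media is the $C^8$ limit, along a subsequence $N\to\infty$, of $g_N$-equivalent pairs in $\KK_n$, then it is $g$-equivalent and
\[
\exp\bigl(-\tfrac12I(1/a,y,\theta)\bigr)=1 .
\]
\end{proposition}
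\begin{proof}
Let $\zeta=e_1-\theta$, so that $|\zeta|^2=2\zeta_1=2(1-\theta_1)>0$ and $s+\zeta\cdot x=t-\theta\cdot x$. Choose a real $\chi\in C_c^\infty(\OO\cap B_{1/2}(y))$ that equals $1$ near $y$, and set
\[
g_N=g+N^{-22}(P_1+\gamma_0)\bigl(\chi e^{\imath N\zeta\cdot x}\bigr),\qquad
h_N=\chi\bigl(e^{\imath N\zeta\cdot x}z+e^{-\imath N\zeta\cdot x}z^{-1}\bigr).
\]
This adds $N^{-22}(P+\gamma_0)h_N$ to the source, and $\|g_N-g\|_{H^8}=O(N^{-12})$. In particular the limit pair is $g$-equivalent.

Consider either medium of the $N$th pair. Let $u=V+w$ and $\tilde u$ be its solutions for $g$ and $g_N$, and let $q=\gamma+\eta u$. All bounds below are uniform in $N$. By Lemma~\ref{lem:reg}, applied to \eqref{weq}, $w$ is bounded in $X^{24}$. By \eqref{asym} and $u_{-m}=\overline{u_m}$,
\begin{equation}\label{umbound}
\|u_m\|_{W^{4,\infty}}\leq Ca^{|m|}|m|^{-3/2},\qquad m\neq0 .
\end{equation}
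Proposition~\ref{prop:3d} gives $\|\tilde u-u\|_{X^8}=O(N^{-12})$. We subtract the two equations and use $q=\gamma_0+u$ in $\OO$. Then $\Psi=N^{22}(\tilde u-u)-h_N$ satisfies
\begin{equation}\label{Psieq}
L_q\Psi=-\Pi(uh_N)+O(N^{-2})\quad\text{in }\HH_0 .
\end{equation}

\emph{A bound for $\Psi$.} A computation shows that $e^{-\imath N\zeta\cdot x}(P_m+\gamma_0)e^{\imath N\zeta\cdot x}=\sy_m+\mathcal R_m$, where
\begin{equation}\label{conj}
\begin{aligned}
\sy_m&=\Bigl(1+\frac\kappa{\imath m}\Bigr)\imath|\zeta|^2\frac{N(m-N)}m,\\
\mathcal R_m&=\gamma_0+\Bigl(1+\frac\kappa{\imath m}\Bigr)\Bigl(2\partial_1-\frac{2N}m\zeta\cdot\nabla-\frac\Delta{\imath m}\Bigr).
\end{aligned}
\end{equation}
The coefficients of $\mathcal R_m$ are $O(1+N/|m|)$. Distinguishing the cases $|m|\leq N/2$ and $|m|>N/2$, we see that $(1+N/|m|)^2\leq C|\sy_m|$ for $m\neq N$. For these $m$,
\[
(\sy_m+\mathcal R_m)\bigl(\sy_m^{-1}f-\sy_m^{-2}\mathcal R_mf\bigr)=f-\sy_m^{-2}\mathcal R_m^2f .
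\]
We apply Lemma~\ref{lem:helm} to the remainder, and directly for $m=N$. The same argument works with $-N$ in place of $N$. This yields
\[
\bigl\|(P_m+\gamma_0)^{-1}\bigl(e^{\pm\imath N\zeta\cdot x}f\bigr)\bigr\|_{L^2_\varphi}
\leq\frac{C|m|}{N(1+|m\mp N|)}\,\|f\|_{H^4_\varphi},\qquad m\neq0 .
\]
The $m$th harmonic of $uh_N$ is $\chi\,(u_{m-1}e^{\imath N\zeta\cdot x}+u_{m+1}e^{-\imath N\zeta\cdot x})$. By \eqref{umbound}, $\Psi^0=(P+\gamma_0)^{-1}\Pi(uh_N)$ therefore satisfies
\[
\|\Psi^0\|_\HH^2\leq\frac C{N^2}\sum_{m\neq0}\frac1{|m|(1+|m-N|)^2}\leq\frac C{N^3}.
\]
Since $L_q^{-1}\Pi(uh_N)=\Psi^0-L_q^{-1}\Pi((q-\gamma_0)\Psi^0)$, we obtain $\|\Psi\|_\HH\leq CN^{-3/2}$.

\emph{Passage to the limit.} The functions
\[
N^{3/2}e^{-\imath N(s+\zeta\cdot x)}\,\Psi(e^{\imath s}/a,x)
\]
are bounded in $L^2(\TT\times\R^d)$. Let $\Psi_\infty$ be a weak limit along a subsequence. By Proposition~\ref{prop:3d} and \eqref{Adef}, $q$ and $A$ converge locally uniformly to the corresponding functions of the limit medium, which we again call $q$ and $A$. Fix $j\in\Z$. We take the Fourier coefficient of index $m=N+j$ of \eqref{Psieq} on $\Gamma_1$ and multiply it by $N^{3/2}e^{-\imath N\zeta\cdot x}$. By \eqref{conj},
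\[
\sy_m\to2\imath j(1-\theta_1),\qquad\mathcal R_m-\gamma_0\to2\theta\cdot\nabla .
\]
Up to $O(N^{-1/2})$, the right hand side is $-N^{3/2}a^{-m}\chi\,(u_{m-1}+u_{m+1}e^{-2\imath N\zeta\cdot x})$. By \eqref{asym} and the Riemann-Lebesgue lemma it converges weakly to $-A\chi/a$, for every $j$. Thus, with $\delta$ the Dirac distribution,
\begin{equation}\label{limit}
2\bigl((1-\theta_1)\partial_s+\theta\cdot\nabla\bigr)\Psi_\infty+q(e^{\imath s}/a,x)\Psi_\infty
=-\frac{2\pi}aA\chi\sum_{l\in\Z}\delta(s-2\pi l).
\end{equation}

Now we compare the two media. Outside $\Omega$ we have $\tilde u^1=\tilde u^2$, and so $\Psi^1-\Psi^2=-N^{22}(w^1-w^2)$. As $w^1-w^2$ is bounded in $L^2(\Gamma_1;H^{24})$, integrating by parts $24$ times in $x$ shows that $N^{47/2}e^{-\imath N(s+\zeta\cdot x)}(w^1-w^2)\to0$ as a distribution. Hence
\begin{equation}\label{outside}
\Psi_\infty^1=\Psi_\infty^2\quad\text{in }\TT\times(\R^d\setminus\overline\Omega).
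\end{equation}

\emph{Integration along rays.} For almost every $\tilde y$ near $y$, the function
\[
f(\ell)=\Psi_\infty\bigl((1-\theta_1)\ell,\tilde y+\ell\theta\bigr)
\]
belongs to $L^2(\R)$. Indeed, for $\tilde y$ in a bounded set the map $(\ell,\tilde y)\mapsto((1-\theta_1)\ell,\tilde y+\ell\theta)\in\TT\times\R^d$ has constant nonzero Jacobian and bounded multiplicity. The terms with $l\neq0$ in \eqref{limit} correspond to $|\ell|\geq\pi$, where $\chi(\tilde y+\ell\theta)=0$. With $q$ evaluated along the ray, we thus have
\[
2f'+qf=-\frac{2\pi A(\tilde y)}{a(1-\theta_1)}\,\delta(\ell).
\]
By \eqref{adm} and $\lambda\leq c_0$, $\Re q\geq c_0(\rho-1)$. The mean of $\rho$ over $\Gamma_1$ is at least $1$ by Jensen's inequality. So $\int_\ell^0\Re q$ is bounded below as $\ell\to-\infty$, and no nonzero solution of the homogeneous equation belongs to $L^2(-\infty,0)$. It follows that $f=0$ for $\ell<0$ and
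\[
f(\ell)=-\frac{\pi A(\tilde y)}{a(1-\theta_1)}\exp\Bigl(-\frac12\int_0^\ell q\Bigr)\neq0\qquad\text{for }\ell>0 .
\]
By \eqref{outside}, $f^1=f^2$ for small and for large $\ell>0$. Hence $\exp(-\frac12I(1/a,\tilde y,\theta))=1$ for almost every $\tilde y$ near $y$, and by continuity for $\tilde y=y$.
\end{proof}

\subsubsection*{Step 3: Choose the source and invert the ray transform.}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\in\N$, $y\in\OO$ and $\theta\neq e_1$, let $\GG(n,y,\theta)$ be the set of $g\in\GG$ such that every $g$-equivalent pair in $\KK_n$ satisfies
\[
\bigl|\exp\bigl(-\tfrac12I(1/a,y,\theta)\bigr)-1\bigr|<\tfrac1n .
\]
Its complement is closed in $\GG$, by compactness of $\KK_n$ and continuity of $I$. The set is also dense. To see this, let $g\in\GG\cap C_c^\infty(\OO)$ and let $g_N$ be as in Proposition~\ref{prop:bragg}. If infinitely many $g_N$ were outside $\GG(n,y,\theta)$, a subsequence of the violating pairs would converge to a pair that violates the inequality for $g$. This contradicts Proposition~\ref{prop:bragg}. Let $\GG_*$ be the intersection of these sets over all $n$ and a countable dense set of $(y,\theta)$. By Baire's theorem it is a dense $G_\delta$ subset of $\GG$.

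Let $g\in\GG_*$, and let two media in $\KK$ give the same observation. They are $g$-equivalent by Lemma~\ref{lem:ext}, and they belong to $\KK_n$ for all large $n$. By continuity, $I(1/a,y,\theta)\in4\pi\imath\Z$ for all $(y,\theta)\in\OO\times S^{d-1}$. This set is connected and some rays miss $\overline\Omega$, so $I(1/a,y,\theta)=0$. For small $\ell_0\in\R$, moving the starting point along the ray gives
\[
I\bigl(e^{-\imath(1-\theta_1)\ell_0}/a,y,\theta\bigr)=I(1/a,y+\ell_0\theta,\theta)=0 .
\]
For $\theta\neq e_1$, the function $I(\cdot,y,\theta)$ thus vanishes on an arc of $\Gamma_1$. It is holomorphic in $\An$ and continuous on $\overline\An$, so it vanishes identically. By continuity this also holds for $\theta=e_1$.

We now use an argument from the theory of the divergent beam transform, cf.\ \cite{HSSW}. Fix $m\in\Z$, let $\hat Q=e^{-\imath mx_1}Q_m\in C^1(\R^d)$, and put
\[
I_j(y,\theta)=\int_0^\infty\hat Q(y+\ell\theta)\,e^{\imath m\ell}\,\ell^{-j}\,d\ell,\qquad j=0,1,2,\ldots
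\]
The $m$th Laurent coefficient of $I$ is $e^{\imath my_1}I_0$, so $I_0=0$ on $\OO\times S^{d-1}$. The spherical gradient of $I_{j+1}$ with respect to $\theta$ is the component of $\nabla_yI_j$ orthogonal to $\theta$. If $I_j=0$, then $I_{j+1}$ is therefore independent of $\theta$, and it vanishes because some rays miss $\overline\Omega$. Hence $I_j=0$ for all $j$. Polynomials in $1/\ell$ are dense in the continuous functions on compact subintervals of $(0,\infty)$, so $Q_m=0$. We have shown that
\[
\gamma^1+\eta^1u^1=\gamma^2+\eta^2u^2 .
\]
Taking means gives $\gamma^1=\gamma^2$, that is, $\sigma^1=\sigma^2$. It follows that $\eta^1u^1=\eta^2u^2$. On $\Gamma_0$, both $u^1$ and $u^2$ then solve the linear equation $L_{\tilde q}u=r$ with $\tilde q=\gamma^1+\frac12\eta^1u^1$. By \eqref{realest}, $u^1=u^2$, and so $(\eta^1-\eta^2)u^1_m=0$ for all $m$. By Proposition~\ref{prop:asym} with $k=8$, for each $x$ we have $u^1_m(x)\neq0$ if $m$ is large. Hence $\eta^1=\eta^2$.
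\end{proof}

\subsection{Discussion of conditions}\label{sec:disc}
\subsubsection{The medium}
The source depends on $\KK$, but not on the individual medium. Since $M$ is arbitrary, the contrast of the object and its size in wavelengths are unrestricted, and $\eta$ may vanish or change sign in $\Omega$. We have not tried to minimize the number of derivatives. The condition $\eta_0\neq0$ is what generates the probing harmonics. The condition $\tau>0$ provides the finite speed $\tilde c$ and makes the nonlinearity a lower order term, so that it only changes the damping along rays. The proof does not cover the Westervelt equation, $\tau=0$.

\subsubsection{The source}
The plane part \eqref{rpl} is explicit, while $g$ is obtained from Baire's theorem. The unbounded support is used in an essential way. The branch point is created at $x_1=-\infty$, where the waves scattered by the object have died out, and therefore lies at the same point $z=1/a$ for all media. We do not know whether exact uniqueness holds for $g=0$, or for a compactly supported sinusoidal source. By \eqref{asym} the harmonics decay exponentially, so one should expect the inverse problem to be severely ill-posed.

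\subsubsection{Comparison with separable reference states}
We have not used the linearized uniqueness statement \cite[Theorem 3.4]{K25}, and we point out that it needs a restriction on the size of the domain. The linearization considered there consists of equations
\[
(\Delta+k_m^2)f_m=\beta_mh,\qquad k_m=m\omega/\tilde c+O(1),\qquad m\in\N,
\]
with constants $\beta_m$, where $h$ is the weighted increment of $\eta$. By comparison with the sine product,
\[
E(\xi)=\prod_{m\in\N}\bigl(1-\xi^2/k_m^2\bigr)\bigl(1-\xi^2/\overline{k_m}^{\,2}\bigr)
\]
has exponential type $\tilde cT$ and polynomial growth on the real axis. Let $f\neq0$ be real, smooth and supported near a point. By the Paley-Wiener-Schwartz theorem, $h=E(\sqrt{-\Delta})f\neq0$ is supported within distance $\tilde cT$ of the support of $f$. So are the solutions $f_m$ given by the entire multipliers $\beta_mE(\xi)/(k_m^2-\xi^2)$. If the domain contains a ball of radius larger than $\tilde cT$ that is free of receivers, then $h$ is invisible at all harmonics. The presence of infinitely many frequencies is thus not sufficient by itself. Our proof also uses that the harmonics propagate through the object.

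\section{Compactly supported sources and finitely many harmonics}\label{sec:finite}
Let $\hat r$ be a source from Theorem~\ref{thm:main}. Let $\chi_0\in C_c^\infty(\R^d;[0,1])$ equal $1$ near the origin, and let $\hat r_l(x)=\chi_0(x/l)\hat r(x)$. For large $l$ we have $\|\hat r_l\|_{W^{2,\infty}}\leq\epsilon_1$, so Proposition~\ref{prop:forward} applies.

\begin{corollary}\label{cor:finite}
For all $n\in\N$ and $\varepsilon>0$ there is $l\in\N$ with the following property. If the solutions $u^1$, $u^2$ for two media in $\KK_n$ and the compactly supported sinusoidal source $\hat r_l$ satisfy
\[
\max_{1\leq m\leq l}\|u^1_m-u^2_m\|_{L^2(\partial\Omega)}\leq\frac1l,
\]
then $\|\sigma^1-\sigma^2\|_{C^8}+\|\eta^1-\eta^2\|_{C^8}<\varepsilon$.
\end{corollary}
\begin{proof}
Otherwise there is a violating pair for every large $l$. A subsequence of these pairs converges in $C^8$ to a pair of distinct media in $\KK_n$. We apply \eqref{realest} with the weight $e^{-\lambda_0|x|}$. It shows that the difference of the solutions for $\hat r_l$ and for $\hat r$ tends to zero in $L^2_{loc}$, uniformly over $\KK$. The harmonics are bounded in $H^2_{loc}$, so the differences of their traces on $\partial\Omega$ tend to zero as well. By the continuous dependence in Proposition~\ref{prop:3d}, the limit media give the same observation \eqref{obs}(a) for $\hat r$. This contradicts Theorem~\ref{thm:main}.
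\end{proof}
The frequency $\omega$ and the amplitude bound do not depend on $\varepsilon$. In this qualitative sense, the resolution attainable with one sinusoidal source is not limited by its wavelength.

\begin{thebibliography}{99}
\bibitem{AP} S.~Acosta and B.~Palacios, Simultaneous determination of wave speed, diffusivity and nonlinearity in the Westervelt equation using complex time-periodic solutions, arXiv:2509.10718.
\bibitem{AUZ} S.~Acosta, G.~Uhlmann and J.~Zhai, Nonlinear ultrasound imaging modeled by a Westervelt equation, \emph{SIAM J. Appl. Math.} 82 (2022), 408--426.
\bibitem{Alinhac} S.~Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.
\bibitem{Chester} W.~Chester, Resonant oscillations in closed tubes, \emph{J. Fluid Mech.} 18 (1964), 44--64.
\bibitem{Duck} F.~A.~Duck, Nonlinear acoustics in diagnostic ultrasound, \emph{Ultrasound Med. Biol.} 28 (2002), 1--18.
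\bibitem{FO} P.~Flajolet and A.~Odlyzko, Singularity analysis of generating functions, \emph{SIAM J. Discrete Math.} 3 (1990), 216--240.
\bibitem{FQZZ} S.-R.~Fu, D.~Qiu, T.~Zheng and T.~Zhou, Stable determination of coefficients for the nonlinear third-order acoustic equations, arXiv:2609.12974.
\bibitem{HSSW} C.~Hamaker, K.~T.~Smith, D.~C.~Solmon and S.~L.~Wagner, The divergent beam X-ray transform, \emph{Rocky Mountain J. Math.} 10 (1980), 253--283.
\bibitem{HLO} T.~Helin, M.~Lassas and L.~Oksanen, An inverse problem for the wave equation with one measurement and the pseudorandom source, \emph{Anal. PDE} 5 (2012), 887--912.
\bibitem{Jordan} P.~M.~Jordan, Second-sound phenomena in inviscid, thermally relaxing gases, \emph{Discrete Contin. Dyn. Syst. Ser. B} 19 (2014), 2189--2205.
\bibitem{K23} B.~Kaltenbacher, Uniqueness of some space dependent coefficients in a wave equation of nonlinear acoustics, arXiv:2305.04110.
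\bibitem{K24} B.~Kaltenbacher, Well-posedness of the time-periodic Jordan-Moore-Gibson-Thompson equation, arXiv:2409.05355.
\bibitem{K25} B.~Kaltenbacher, Acoustic nonlinearity parameter tomography with the Jordan-Moore-Gibson-Thompson equation in frequency domain, arXiv:2502.05810.
\bibitem{K25b} B.~Kaltenbacher, Imaging nonlinearity coefficient and sound speed with the JMGT equation in frequency domain, arXiv:2512.18431.
\bibitem{Ksurvey} B.~Kaltenbacher, On the Jordan-Moore-Gibson-Thompson equation of nonlinear acoustics, arXiv:2604.06340.
\bibitem{KR} B.~Kaltenbacher and W.~Rundell, Nonlinearity parameter imaging in the frequency domain, arXiv:2303.09796.
\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018), 781--857.
\bibitem{LL} J.~Le Rousseau and G.~Lebeau, On Carleman estimates for elliptic and parabolic operators. Applications to unique continuation and control of parabolic equations, \emph{ESAIM Control Optim. Calc. Var.} 18 (2012), 712--747.
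\bibitem{QXYZ} D.~Qiu, X.~Xu, Y.~Ye and T.~Zhou, Inverse boundary value problems of determining nonlinear coefficients for the JMGT equation, arXiv:2603.14194.
\bibitem{RK} B.~Rainer and B.~Kaltenbacher, Multi parameter identification in the nonlinear periodic Westervelt equation, arXiv:2605.15946.
\end{thebibliography}
\end{document}
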